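\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbN}{\mathbb N}
\newcommand{\bbE}{\mathbb E}\newcommand{\bbP}{\mathbb P}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}\newcommand{\one}{\mathbf 1}

\title{Structure dependent sampling with one logarithm:\\ sharp guarantees for tight frames}
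\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a fixed signal from multilevel random samples by $\ell^1$ analysis minimization with a Parseval frame. The guarantee of Poon (arXiv:1505.05291) for this problem involves the number of levels, two measures of the redundancy of the frame and a product of two logarithms. We show that the ordinary level sparsities and a single logarithm suffice, for every Parseval frame. The single logarithm is new even for orthonormal bases. With the same samples, the error bound in the sampled band (the whole error in finite dimensions) gains a factor $\sqrt{\log M/s_0}$, where $M$ is the bandwidth and $s_0$ is at least the smallest level sparsity. Both the logarithm and this factor are shown to be optimal in general. As an application, $O(s\log(N/\epsilon))$ Fourier samples suffice for wavelet frames.
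\end{abstract}

\section{Introduction}
Let $V$ and $D$ be the analysis operators of two Parseval frames of a Hilbert space $\cH$. A signal $f\in\cH$ is observed through $y=P_\Omega Vf+\eta$, where $\Omega$ is finite and $\nm{\eta}_2\le\delta$, and it is estimated by a solution $\hat f$ of
\begin{equation}\label{eq:min}
\min_{g\in\cH}\nm{Dg}_1\quad\text{subject to}\quad\nm{P_\Omega Vg-y}_2\le\delta .
\end{equation}
In Fourier imaging, the number of samples needed in a frequency band depends on how many significant coefficients $Df$ has at the matching scales. Theorems that describe this dependence require a sample count equal to a structural quantity times an overhead. We recall what is known about the overhead and the resulting error, for $s$ significant coefficients among $N$ and failure probability $\epsilon$.
\begin{enumerate}
\item[(1)] For orthonormal bases, the multilevel theory of Adcock, Hansen, Poon and Roman \cite{AHPR} has overhead $\log(s/\epsilon)\log N$. The support dependent theory of Boyer, Bigot and Weiss \cite{BBW} has $\log s\log(N/\epsilon)$, which Chun and Adcock \cite{CA} reduced to $\log(N/\epsilon)+\log s\log(s/\epsilon)$. A remark in \cite{BBW} asserts, without proof, that one logarithm should be enough. One logarithm is reached in \cite{ABB} for signals with random signs, under a further coherence hypothesis.
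\item[(2)] For Parseval frames, Poon \cite{Poon} obtained overhead $rB^2\log(1/\epsilon)\log N$, where $r$ is the number of levels and $B$ depends on the frame. In addition, the sparsities are replaced by \emph{localized} sparsities. Localization factors also occur in \cite{KNW,AS}, and \cite{AFG} identifies them as an obstacle to a theory for shearlets. Lee, Li, Jin and Ye \cite{LLJY} avoid them in finite dimensions, with bounds in terms of the total sparsity.
\item[(3)] The stable recovery results of \cite{AHPR,CA,Poon,AS} bound the error by the $\ell^1$ tail of $Df$, without the factor $s^{-1/2}$ familiar from restricted isometry theory. Restricted isometry arguments \cite{KNW,LA,AAH} give such factors, uniformly in $f$, at the price of several more logarithms in the sample count.
\end{enumerate}

\subsection{Contribution and overview}
Our main result, Theorem \ref{thm:main}, removes $r$, $B$ and localization from the theorem of \cite{Poon}, and replaces the product of logarithms by one logarithm. The signs of the signal are arbitrary. Under the same hypotheses it gives an error bound of the type described in (3). Proposition \ref{prop:sharp} shows that neither gain can be pushed further in general. A support dependent version, Theorem \ref{thm:general}, allows frames that are not tight and samples that come in blocks.

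The proof uses several existing ideas. The dual certificate derives from the golfing scheme \cite{Gross,CP}, which we run on frame coefficients as in \cite{LLJY}. We average the scheme over all splittings of the sample and analyse its $n$th term with $n$ batches. This device appears in the recent work of Yan et al.\ \cite{Yan} on matrix completion; see \cite{Hariri,HL} for other recent removals of a golfing logarithm. What makes it work under multilevel hypotheses is a new coordinatewise moment inequality, Proposition \ref{prop:moment}, which holds for all moments of order at least two and has no dimensional factor. The plan of passing from an $\ell^1$ to an $\ell^2$ error bound through a weak isometry property is due to Cand\`es and Plan \cite{CP}. Our Lemma \ref{lem:lower} for this step combines coverings built from mistake bounds \cite{Zhang} with dyadic level sets \cite{Bourgain,HR}. Descent arguments for restricted isometry were recently developed by Burstein, Iosevich and Krause \cite{BIK}, and we claim no priority for that method.

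After an example in \S\ref{sec:example} and a review in \S\ref{sec:known}, the main result is stated in \S\ref{sec:main}. Its corollaries and its sharpness are proved in \S\ref{sec:sharp}, and the theorem itself in \S\S\ref{sec:dual}--\ref{sec:matrix}.

\paragraph{Notation}
Hilbert spaces are complex, and finite frames are padded with zeros. We write $\nm{\cdot}_p$ for the $\ell^p$ norm, $[M]=\{1,\dots,M\}$, $P_\Delta$ for the projection onto the coordinates in $\Delta$, and $Q_\cW$ for the orthogonal projection onto a subspace $\cW$. The complementary projections are $P_\Delta^\perp$ and $Q_\cW^\perp$. We regard $\bbC^\Delta$ as a subspace of $\ell^2(\bbN)$. The constants in $\lesssim$ are universal unless stated otherwise, and $0<\epsilon\le e^{-1}$ throughout.

\section{The cost of localization}\label{sec:example}
Let $n$ be an odd square and $\cH=\bbC^n$. Let the sparsifying frame be the union of the canonical and Fourier bases, scaled by $2^{-1/2}$, and sample in the orthonormal basis $\psi_t(x)=n^{-1/2}e^{2\pi i(x^2+tx)/n}$. By the formula for Gauss sums, all entries of $VD^*$ have modulus $(2n)^{-1/2}$. The Dirac comb with spacing $\sqrt n$ has $2\sqrt n$ nonzero analysis coefficients. However, $\nm{De_1}_1^2\ge n/2$, so the localized sparsity of \cite{Poon} is at least $n/2$ and the theorem there permits no subsampling. Theorem \ref{thm:main} recovers the comb from $O(\sqrt n\log(n/\epsilon))$ samples. This one-level example is also within reach of \cite{LLJY}. It shows that localization can cost a power of the dimension.

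\section{Multilevel sampling and the known guarantee}\label{sec:known}
Let $V,D:\cH\to\ell^2(\bbN)$ be isometries and put $U=VD^*$. The following notions come from \cite{AHPR}. We allow the levels to be arbitrary sets.

\begin{definition}[Multilevel sampling]
Let $\Gamma_1,\dots,\Gamma_r$ partition $[M]$ and let $1\le m_k\le|\Gamma_k|$ be integers. Put
\[
q_k=m_k/|\Gamma_k|,\qquad q=\min_kq_k,\qquad \cK=\{k:q_k<1\}.
\]
In the \emph{uniform scheme}, the sets $\Omega\cap\Gamma_k$ are independent uniformly random subsets of size $m_k$. In the \emph{Bernoulli scheme}, each $t\in\Gamma_k$ belongs to $\Omega$ independently with probability $q_k$. In both cases $\Omega\subset[M]$.
\end{definition}

\begin{definition}[Sparsity in levels and local coherence]
Let $\{\Lambda_l\}$ be a finite or countable partition of $\bbN$, and let $0\le s_l\le|\Lambda_l\cap[N]|$ be integers with $s=\sum_ls_l\ge1$. A set $\Delta\subset[N]$ is \emph{admissible} if $|\Delta\cap\Lambda_l|=s_l$ for all $l$. Put
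\[
\sigma_{\mathbf s}(x)=\min_{\Delta\text{ admissible}}\nm{P_\Delta^\perp x}_1,\qquad
\mu_{kl}=\sup_{t\in\Gamma_k,\,j\in\Lambda_l}|U_{tj}|,\qquad\mu_k=\sup_l\mu_{kl}.
\]
\end{definition}

The product $\mu_k\mu_{kl}$ is denoted by $\mu^2_{\mathbf N,\mathbf M}(k,l)$ in \cite{Poon}, where there are $r$ sparsity levels and all levels are intervals. That paper introduces localized level sparsities $\kappa_l$, a constant $B\ge1$ and a truncation index $\tilde M$. We need only the following properties, valid for admissible $\Delta$ and $\cW=D^*\bbC^\Delta$:
\begin{equation}\label{eq:kappa}
\nm{P_{\Lambda_l}Dg}_1\le\sqrt{\kappa_l}\,\nm{P_{\Lambda_l}Dg}_2\le\kappa_l\nm{P_{\Lambda_l}Dg}_\infty\quad(g\in\cW),
\qquad\nm{DQ_\cW D^*}_{\infty\to\infty}\le B.
\end{equation}
Let $\kappa_{\min}=r\min_l\kappa_l$ and $\kappa_{\max}=r\max_l\kappa_l$. Let $\hat\kappa_k$ be the supremum of $\nm{P_{\Gamma_k}Vg}_2^2$ over all $g$ with $\nm{P_{\Lambda_l}Dg}_2^2\le\kappa_l$ for every $l$.

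\begin{theorem}[\cite{Poon}]\label{thm:poon}
Suppose that for all $\Delta\subset[N]$ of size $s$,
\begin{equation}\label{eq:oldbal}
\nm{Q_\cW V^*P_{[M]}^\perp VQ_\cW}\le\frac{\sqrt{\kappa_{\min}/\kappa_{\max}}}{8\log_2^{1/2}(4\sqrt{\kappa_{\max}}M/q)},\qquad
\nm{DQ_\cW^\perp V^*P_{[M]}VQ_\cW}_{\cH\to\ell^\infty}\le\frac1{8\sqrt{\kappa_{\max}}}.
\end{equation}
With $\cL_P=\log(1/\epsilon)\log(\tilde M\sqrt{\kappa_{\max}}/q)$, suppose that for all $k,l$ and some numbers $\hat m_k$,
\[
q_k\gtrsim\sqrt rB\cL_P\sum_l\mu_k\mu_{kl}\kappa_l,\qquad m_k\gtrsim rB^2\cL_P\hat m_k,\qquad
\sum_k\Big(\frac{|\Gamma_k|}{\hat m_k}-1\Big)\mu_k\mu_{kl}\hat\kappa_k\lesssim1.
\]
Then, for the uniform scheme, with probability at least $1-\epsilon$,
\[
\nm{\hat f-f}\lesssim\sigma_{\mathbf s}(Df)+\Big(1+\frac{\sqrt{\log_2(6/\epsilon)}}{\log_2(4\sqrt{\kappa_{\max}}M/q)}\Big)\sqrt{\kappa_{\max}/q}\,\delta .
\]
\end{theorem}

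\section{Main result}\label{sec:main}
\subsection{Balancing}
Let $\Theta$ be the set of vectors $z$ with $\nm z_\infty\le1$ that are supported in an admissible set.
\begin{definition}
The bandwidth $M$ is \emph{balanced} if $\nm{U^*P_{[M]}^\perp Uz}_\infty\le1/4$ for all $z\in\Theta$.
\end{definition}
This is automatic if the sampling frame has only $M$ elements. It holds whenever $\nm{P_{[M]}^\perp UP_{[N]}}\le1/(4\sqrt s)$, and so for all large $M$. For unitary $D$ it follows from the balancing property of \cite{AHPR}, because then $U^*U=I$.

\subsection{The recovery guarantee}
\begin{theorem}\label{thm:main}
There is a universal constant $C\ge1$ with the following property. Let $V,D:\cH\to\ell^2(\bbN)$ be isometries, let $f\in\cH$ and let $\cL=\log(sM/\epsilon)$. Let $\Omega$ be a Bernoulli scheme, or a uniform scheme with $m_k\ge\log r$ for $k\in\cK$. Suppose that
\begin{enumerate}
\item[(i)] $M$ is balanced;
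\item[(ii)] $q_k\ge C\cL\sum_l\mu_k\mu_{kl}s_l$ for all $k\in\cK$;
\item[(iii)] $C\cL\sum_{k\in\cK}q_k^{-1}\mu_{kl}^2\nm{P_{\Gamma_k}Uz}_2^2\le1$ for all $l$ and all $z\in\Theta$.
\end{enumerate}
Then, with probability at least $1-\epsilon$, for all $\delta\ge0$ and $\nm\eta_2\le\delta$, every minimizer $\hat f$ of \eqref{eq:min} satisfies
\begin{align}
\nm{\hat f-f}&\lesssim\sigma_{\mathbf s}(Df)+\sqrt{s/q}\,\delta,\label{eq:err1}\\
\nm{P_{[M]}V(\hat f-f)}_2&\lesssim\sqrt{\frac{\log(2M)}{s_0}}\,\Big(\sigma_{\mathbf s}(Df)+\sqrt{s/q}\,\delta\Big),\label{eq:err2}
\end{align}
where $s_0=\min\{s,\min_{k\in\cK}q_k/(\cL\mu_k^2)\}$. For \eqref{eq:err1} alone, one may take $\cL=\log(s/(q\epsilon))$.
\end{theorem}

\subsection{Remarks on the theorem}
\subsubsection{On the error bounds}
Condition (ii) implies $s_0\ge\min_ls_l$. If the sampling frame has $M$ elements, the left side of \eqref{eq:err2} equals $\nm{\hat f-f}$. In general, \eqref{eq:err2} controls the estimate $V^*P_{[M]}V\hat f$, whose error exceeds that left side by at most $\nm{P_{[M]}^\perp Vf}_2$. With one sparsity level, the bound is $\sqrt{\log(2M)}\,(\sigma_{\mathbf s}(Df)/\sqrt s+\delta/\sqrt q)$.

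\subsubsection{On the hypotheses}
Apart from the logarithmic factor, (ii) and (iii) are no stronger than the conditions of \cite{AHPR} for orthonormal bases. Thus redundancy enters only through the entries of $U$. Our balancing condition differs from \eqref{eq:oldbal}, and we do not claim that either implies the other. Appendix \ref{app} shows that Theorem \ref{thm:poon} also improves when \eqref{eq:oldbal} is kept.

\subsubsection{On Fourier sampling}
The conditions become explicit when $U$ is close to block diagonal.
\begin{corollary}\label{cor:block}
Suppose that $\nm{P_{\Gamma_k}UP_{\Lambda_l}}\le\omega_{kl}$ and $\mu_{kl}\le\omega_{kl}|\Gamma_k|^{-1/2}$, where all row and column sums of $(\omega_{kl})$ are at most $A\ge1$. Let
\[
m_k=\min\Big\{|\Gamma_k|,\ \Big\lceil CA^3\cL\Big(\sum_l\omega_{kl}s_l+\frac sr\Big)+\log r\Big\rceil\Big\}.
\]
Then (ii) and (iii) hold, $s_0\ge s/r$, and $\sum_km_k\lesssim A^4s\cL+r\log(2r)$.
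\end{corollary}

The next corollary treats wavelet frames, a case left for future work in \cite{Poon}. Let $V$ compute Fourier coefficients on $L^2(\mathbb T^d)$. Consider a Parseval frame consisting of the constant function and functions with Fourier coefficients
\[
2^{-ld/2}g_a(2^{-l}\xi)\,e^{-2\pi i\,n\cdot\xi/2^l},\qquad l\ge0,\quad n\in\{0,\dots,2^l-1\}^d,
\]
where $a$ ranges over a finite set. Periodized wavelet frames have this form, $g_a$ being the Fourier transforms of the generators. Let $\Lambda_l$ be the scale $l$, with the constant placed in $\Lambda_0$.

\begin{corollary}\label{cor:wave}
Suppose that $|g_a(\xi)|\le C_g\min\{|\xi|^\alpha,|\xi|^{-\beta}\}$ with $\alpha>0$ and $\beta>d/2$. Let $J\ge1$, let $[N]$ index the scales $l\le J$, and let $s_l\ge1$ for these scales. Then there is a multilevel scheme on dyadic frequency shells, with $\log M\lesssim\log N$ and
\[
m_1+\dots+m_r\lesssim s\log(N/\epsilon),
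\]
to which Theorem \ref{thm:main} applies with $s_0\gtrsim s/\log N$. These constants depend only on the frame.
\end{corollary}

\begin{corollary}\label{cor:tile}
Let $A_0\ge1$. Suppose that the columns $Ue_j$, $j\in\Lambda_l$, are supported in a finite nonempty tile $T_l$ and have entries bounded by $A_0|T_l|^{-1/2}$. Suppose that each tile meets at most $A_0$ tiles, and that $|T_k|\le A_0|T_l|$ whenever $T_k$ meets $T_l$. Enumerate the union of the tiles with $s_l\ge1$ as $[M]$. Then Theorem \ref{thm:main} applies to a scheme with $O_{A_0}(s\log(sM/\epsilon))$ samples.
\end{corollary}

Band-limited curvelets and shearlets are built from tilings of this kind. The scheme uses the sparsity of each scale and orientation, so it does not conflict with the quadratic bounds in \cite{AFG}, which use only the total sparsity. Directional sampling for a special shearlet system and decoder was studied in \cite{KL}.

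\section{Consequences and sharpness}\label{sec:sharp}
\begin{proof}[Proof of Corollary \ref{cor:block}]
Put $\bar s_k=\sum_l\omega_{kl}s_l$. Since $\mu_k\le A|\Gamma_k|^{-1/2}$, we have $\sum_l\mu_k\mu_{kl}s_l\le A\bar s_k/|\Gamma_k|$ and $q_k/\mu_k^2\ge m_k/A^2$. This gives (ii) and $s_0\ge s/r$. For $z\in\Theta$, we have $\nm{P_{\Gamma_k}Uz}_2^2\le(\sum_l\omega_{kl}\sqrt{s_l})^2\le A\bar s_k$. So the sum in (iii) is at most $\sum_{k\in\cK}\omega_{kl}^2A\bar s_k/m_k\le1/(C\cL)$. Finally, $\sum_k\bar s_k\le As$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wave}]
Let $\Gamma_0=\{0\}$ and $\Gamma_k=\{\xi\in\mathbb Z^d:2^{k-1}\le|\xi|_\infty<2^k\}$. On $\Gamma_k$ we have $|g_a(2^{-l}\xi)|\lesssim\min\{2^{\alpha(k-l)},2^{-\beta(k-l)}\}$. For a fixed generator and scale, $U$ applies a unitary discrete Fourier transform, extends the result $2^l$-periodically and multiplies it by $g_a(2^{-l}\xi)$. Each residue class modulo $2^l$ has $O(\max\{1,2^{(k-l)d}\})$ points in $\Gamma_k$. Hence the bounds of Corollary \ref{cor:block} hold for all $k,l\ge0$ with
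\[
\omega_{kl}=O(2^{-c|k-l|}),\qquad c=\min\{\alpha,\beta-d/2\}.
\]
Use the shells $k\le k_1$. For $z\in\Theta$,
\[
\nm{U^*P_{[M]}^\perp Uz}_\infty\le\sum_{k>k_1}\sum_{l\le J}\omega_{kl}\sqrt{s_l}\lesssim2^{-c(k_1-J)}\sqrt s .
\]
So $M$ is balanced for some $k_1=J+O(\log(2s))=O(J)$. Then $r\lesssim J\le s$ and $\log M\lesssim J\lesssim\log N$, and Corollary \ref{cor:block} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tile}]
Partition $[M]$ into $r\le s$ sets $\Gamma_k\subset T_k$, using only tiles with $s_k\ge1$. Since $P_{[M]}^\perp Uz=0$ on $\Theta$, $M$ is balanced. Apply Corollary \ref{cor:block} with $\omega_{kl}=A_0^{3/2}$ if $T_k$ meets $T_l$, and $\omega_{kl}=0$ otherwise.
\end{proof}

We turn to lower bounds. Part (a) below is the Dirac comb argument of \cite{CRT}, and part (c) uses the subspace counting argument of \cite{BLLMR}. Let $H_N$ be the unitary Walsh--Hadamard matrix, indexed by $\mathbb F_2^{\log_2N}$.

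\begin{proposition}\label{prop:sharp}
Let $D=I$ and $\delta=0$.
\begin{enumerate}
\item[(a)] \emph{The factor $\cL$ is optimal.} Let $V=H_N$ with one level, so that (i)--(iii) hold once $m\gtrsim s\log(N/\epsilon)$. Let $s\in[2,N/2]$ be a power of two. There is an $s$-sparse $f$ such that, if a uniform scheme with $m\le N/4$ makes $f$ the unique minimizer with probability at least $1-\epsilon$, then $m\ge\frac s6\log\frac N{2\epsilon}$.
\item[(b)] \emph{Condition (iii) cannot be omitted.} For each power of two $s\ge2$ there is a two-level example in dimension $2s-1$ in which (i) and (ii) hold once $m_2\ge C\cL\sqrt s$, but recovery requires $m_2\ge s/2$.
\item[(c)] \emph{The factor in \eqref{eq:err2} is optimal.} There are examples satisfying (i)--(iii), with $V=H_M$ and $M\to\infty$, in which with probability tending to one some minimizer satisfies $\nm{\hat f-f}\gtrsim\sqrt{\log M/s_0}\,\sigma_{\mathbf s}(f)>0$.
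\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $f=\one_W$ for a subspace $W$ of size $s$. Then $Vf$ is supported on $W^\perp$. If $\Omega\cap W^\perp$ does not span $W^\perp$, a translate of $f$ different from $f$ has the same samples. Since $\bbE|\Omega\cap W^\perp|=m/s$, Markov's inequality gives $2m/s\ge\log(N/s)$.

Next, if $\Omega$ misses a coset $\xi+W^\perp$, then $(1-(-1)^{\xi\cdot x})f(x)$ has the same samples as $f$ and no larger $\ell^1$ norm. Each of the $s$ cosets is missed with probability $p_0\ge(1-2m/N)^{N/s}\ge e^{-4m/s}$. Sampling without replacement is negatively associated \cite{JP}, so all cosets are hit with probability at most $(1-p_0)^s$. Hence $sp_0\le2\epsilon$, and $4m/s\ge\log(s/(2\epsilon))$. Add the two bounds.

(b) On $\bbC^s\oplus\bbC^{s-1}$ let $f=(\one,0)$, with level sparsities $(s,0)$. The first sampling level is fully sampled and consists of an orthonormal basis of $\one^\perp\subset\bbC^s$. The second maps $(x,x')$ to $H_s(s^{-1/2}\ip x\one,x')$. Then $\mu_2=s^{-1/2}$ and $\mu_{21}=s^{-1}$, so (ii) reads $m_2\ge C\cL\sqrt s$. If $f$ is a minimizer, the optimality conditions give a vector $w$, supported on the $m_2$ samples, such that $H_s^*w$ has first entry $\sqrt s$ and all other entries of modulus at most one. Thus $s\le(m_2/s)\nm w_2^2\le2m_2$.

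(c) Let $M=N=2^{4a}$. Use the Bernoulli scheme with $\Gamma_1=\{0\}$, $m_1=1$, with $\Gamma_2$ its complement, and with $m_2=a^22^{a-2}$. Take one sparsity level, $\epsilon=e^{-1}$ and $s=\lfloor ca2^a\rfloor$. For a small universal $c$ and large $a$, (i)--(iii) hold and $s_0=s$.

Let $Z$ count the $a$-dimensional subspaces $W$ with $\Omega\cap W^\perp=\{0\}$. If $\dim(W\cap W')=j$, the probability that both are counted is the product of their probabilities times
\[
(1-q_2)^{1-|W^\perp\cap W'^\perp|}\le\exp(a^22^{j-a-1}).
\]
For $1\le j\le a$ this factor is at most $e^{aj/2}$. A union bound over independent $j$-tuples in $W$ shows that at most a fraction $2^{aj}2^{-3aj}$ of all $W'$ have $\dim(W\cap W')\ge j$. Therefore
\[
\frac{\bbE Z^2}{(\bbE Z)^2}\le\exp(a^22^{-a-1})+\sum_{j\ge1}2^{-aj}\longrightarrow1,
\]
and $\bbP(Z>0)\to1$. For a counted $W$, the vectors $f=\one/N$ and $\hat f=2^{-a}\one_W$ have the same samples. The entries of every feasible vector sum to one, so $\hat f$ is a minimizer. Finally, $0<\sigma_{\mathbf s}(f)\le1$ and $\nm{\hat f-f}^2=2^{-a}-2^{-4a}\gtrsim(\log M)/s$.
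\end{proof}

\section{Dual certificates and stable recovery}\label{sec:dual}
In this section $V,D:\cH\to\ell^2(\bbN)$ are any bounded operators, and $\Delta\subset\bbN$ has size $s$.
\begin{definition}
Let $v\in\bbC^\Delta$. A \emph{certificate for $v$ on $\Omega$, of size $R'$}, is a pair $w,u\in\ell^2(\bbN)$ with
\[
w=P_\Omega w,\qquad\nm w_2\le R',\qquad V^*w=D^*(v+u),\qquad\nm{P_\Delta u}_2\le\tfrac18,\qquad\nm{P_\Delta^\perp u}_\infty\le\tfrac12 .
\]
\end{definition}
Let $v_0=\operatorname{sgn}(P_\Delta Df)$. Let $v_1,\dots,v_s$ be an orthogonal basis of $\bbC^\Delta$ with unimodular entries, such as the discrete Fourier basis.

\begin{proposition}\label{prop:det}
Suppose that $v_0,\dots,v_s$ have certificates of size $R'$ on $\Omega$. If $h\in\cH$ satisfies $\nm{D(f+h)}_1\le\nm{Df}_1<\infty$ and $\nm{P_\Omega Vh}_2\le2\delta$, then
\[
\nm{P_\Delta Dh}_2+\nm{P_\Delta^\perp Dh}_1\le8\big(\nm{P_\Delta^\perp Df}_1+2R'\delta\big).
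\]
\end{proposition}
\begin{proof}
Write $a=\nm{P_\Delta Dh}_2$, $b=\nm{P_\Delta^\perp Dh}_1$, $\sigma=\nm{P_\Delta^\perp Df}_1$ and $T=2R'\delta+a/8+b/2$. A certificate gives
\begin{equation}\label{eq:pair}
\ip{Dh}v=\ip{P_\Omega Vh}w-\ip{Dh}u ,
\end{equation}
so $|\ip{Dh}{v_i}|\le T$ for $0\le i\le s$. Hence $a^2=s^{-1}\sum_{i=1}^s|\ip{Dh}{v_i}|^2\le T^2$. Also
\[
\nm{P_\Delta Df}_1+\sigma\ge\nm{D(f+h)}_1\ge\nm{P_\Delta Df}_1-|\ip{Dh}{v_0}|+b-\sigma,
\]
so $b\le T+2\sigma$. It follows that $\frac38T\le2R'\delta+\sigma$, and $a+b\le2T+2\sigma$ gives the claim.
\end{proof}

\section{Overview of the proof}\label{sec:overview}
We construct certificates in a more general setting. Let $V,D,\tilde D:\cH\to\ell^2(\bbN)$ be bounded, with $D^*\tilde D=I$ and $\nm{\tilde DV^*}\le1$. Thus $\tilde D$ belongs to any dual frame, and the norm bound is a normalization of $V$. For isometries we take $\tilde D=D$.

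Let $\{I_t\}$ be finitely many disjoint finite nonempty subsets of $\bbN$, and put $P_t=P_{I_t}$. The set $\Omega$ is a union of these blocks, the block $I_t$ being included independently with probability $\pi_t>0$. Put $\cT=\{t:\pi_t<1\}$. The universal constant $C_*\ge1$ below is fixed in \S\ref{sec:constr}.

\begin{assumption}\label{ass}
There are numbers $R\ge1$ and $L\ge\log(esR)$, and linear maps $Y:\bbC^\Delta\to\ell^2(\bigcup_tI_t)$ and $E:\bbC^\Delta\to\ell^2(\bbN)$, such that the following hold for $K_t=\tilde DV^*P_tY$ and all $z\in\bbC^\Delta$ with $\nm z_\infty\le1$:
\begin{enumerate}
\item[(a)] $V^*Yz=D^*(z+Ez)$, with $\nm{Ez}_\infty\le1/4$ and $\nm{Ez}_2\le R$;
\item[(b)] $C_*L\nm{K_tz}_\infty\le\pi_t$ for $t\in\cT$;
\item[(c)] $C_*L\sum_{t\in\cT}\pi_t^{-1}|(K_tz)_j|^2\le1$ for $j\in\bbN$;
\item[(d)] $\sum_t\pi_t^{-1}\nm{P_tYz}_2^2\le R^2$, and $L\nm{P_tYz}_2^2\le\pi_t^2R^2$ for $t\in\cT$.
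\end{enumerate}
\end{assumption}

\begin{proposition}\label{prop:cert}
Under Assumption \ref{ass} there is an exponent $p$ with $2L\le p\lesssim L$ and the following property. For each $v\in\bbC^\Delta$ with $\nm v_\infty\le1$, with probability at least $1-e^{-2L}$ there is a certificate $(w,u)$ for $v$ on $\Omega$, of size $O(R)$, with $\nm u_p\le1$.
\end{proposition}

This is proved in \S\ref{sec:constr}. Since $s+1\le e^L$, Propositions \ref{prop:det} and \ref{prop:cert} give the following.

\begin{theorem}\label{thm:general}
Under Assumption \ref{ass}, for each $f\in\cH$, with probability at least $1-e^{-L}$ every minimizer of \eqref{eq:min} satisfies $\nm{D(\hat f-f)}_2\lesssim\nm{P_\Delta^\perp Df}_1+R\delta$.
\end{theorem}

\begin{remark}
Let $D=I$, let $V$ be an $N\times N$ unitary matrix whose rows are partitioned into blocks, and take $Y=VP_\Delta$ and $E=0$. Then (b) and (c) bound exactly the two structural quantities of \cite{BBW}. Since $\nm{P_tYz}_2^2=\ip{K_tz}z$, (b) implies (d) with $R^2=s/\min_t\pi_t$. Raising every $\pi_t$ to at least $1/N$ costs at most one block on average. So the single factor $\log(N/\epsilon)$ anticipated in \cite{BBW} holds for independently selected blocks.
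\end{remark}

The next lemma lets us pass to the two schemes of Theorem \ref{thm:main}.
\begin{lemma}\label{lem:transfer}
Let $\Omega$ be as in Theorem \ref{thm:main}. Let $\Omega^0$ contain $\Gamma_k$ for $k\notin\cK$, and each point of $\Gamma_k$ independently with probability $q_k^0\le q_k/8$ for $k\in\cK$. If a family $\mathcal G$ of subsets of $[M]$ is closed under taking supersets, then $\bbP(\Omega\notin\mathcal G)\le2\bbP(\Omega^0\notin\mathcal G)$.
\end{lemma}
\begin{proof}
For the Bernoulli scheme, couple the sets so that $\Omega^0\subset\Omega$. For the uniform scheme and $k\in\cK$,
\[
\bbP(|\Omega^0\cap\Gamma_k|>m_k)\le\frac{(m_k/8)^{m_k+1}}{(m_k+1)!}\le(e/8)^{m_k+1}\le\frac1{er}.
\]
So with probability at least $1/2$ no level contains more than $m_k$ points. Condition on this event, and complete each level to $m_k$ points uniformly at random. By symmetry and the independence of the levels, the result is a uniform scheme containing $\Omega^0$.
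\end{proof}

\section{Preliminary results}
We use the Riesz--Thorin theorem and two other classical results.
\begin{theorem}[Rosenthal's inequality, see {\cite[Theorem 4.1]{Pinelis}}]
There is $C_0\ge1$ such that independent centred complex random variables $\xi_i$ satisfy, for all $p\ge2$,
\[
\bbE\Big|\sum_i\xi_i\Big|^p\le C_0^p\Big[\Big(p\sum_i\bbE|\xi_i|^2\Big)^{p/2}+p^p\sum_i\bbE|\xi_i|^p\Big].
\]
\end{theorem}
Let $X_t$ be independent Poisson variables with means $\lambda_t$. Split each into $k$ independent Poisson variables of mean $\lambda_t/k$, and let $k\to\infty$. The sum of the $p$th absolute central moments of the pieces tends to $\lambda_t$, so
\begin{equation}\label{eq:ros}
\bbE\Big|\sum_t(X_t-\lambda_t)c_t\Big|^p\le C_0^p\Big[p^{p/2}\nm c_{L^2(\lambda)}^p+p^p\nm c_{L^p(\lambda)}^p\Big].
\end{equation}

\begin{theorem}[Little Grothendieck theorem, see {\cite[\S5]{Pisier}}]\label{thm:gro}
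For each linear map $T$ from $(\bbC^\Delta,\nm\cdot_\infty)$ to a Hilbert space, there is a probability vector $\alpha$ on $\Delta$ with positive entries such that $\nm{Tz}^2\le2\nm T^2\nm z_{L^2(\alpha)}^2$ for all $z$.
\end{theorem}
The usual statement has constant $4/\pi$ and allows zero entries. Mixing with the uniform distribution gives the form above.

The next proposition keeps the maximum over coordinates outside the expectation. For this reason it can be iterated for small $p$ without losing a factor $s^{1/p}$ at each step.

\begin{proposition}\label{prop:moment}
Let $K_t:\bbC^\Delta\to\ell^2(\bbN)$, $t\in\cT$, be linear maps, and suppose that for all $t$ and $j$,
\begin{equation}\label{eq:theta}
\nm{K_t}_{\infty\to\infty}\le\theta\pi_t,\qquad\tau_j:=\sup_{\nm z_\infty\le1}\sum_{t\in\cT}\pi_t^{-1}|(K_tz)_j|^2\le\theta .
\end{equation}
Let $n\in\bbN$ and $p\ge2$ satisfy $pn\theta\le1$. Let $G=\sum_{t\in\cT}(1-nX_t/\pi_t)K_t$, where the $X_t$ are independent Poisson variables with means $\pi_t/n$. If $z\in\bbC^\Delta$ is random and independent of $G$, then
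\[
\bbE|(Gz)_j|^p\le\frac{\tau_j}\theta\big(4C_0\sqrt{pn\theta}\big)^p\max_{i\in\Delta}\bbE|z_i|^p,\qquad j\in\bbN .
\]
\end{proposition}
\begin{proof}
Fix $j$. Put $\lambda_t=\pi_t/n$ and $(Tz)_t=(K_tz)_j/\lambda_t$, so that $(Gz)_j=-\sum_t(X_t-\lambda_t)(Tz)_t$. The map $T$ has norm $\sqrt{n\tau_j}$ from $\ell^\infty$ to $L^2(\lambda)$. By Theorem \ref{thm:gro} and \eqref{eq:theta}, there is a deterministic $\alpha$ with
\[
\nm{Tz}_{L^2(\lambda)}^2\le2n\tau_j\nm z_{L^2(\alpha)}^2,\qquad\nm{Tz}_{L^\infty(\lambda)}\le n\theta\nm z_{L^\infty(\alpha)} .
\]
Interpolation gives $\nm{Tz}_{L^p(\lambda)}^p\le2n\tau_j(n\theta)^{p-2}\nm z_{L^p(\alpha)}^p$. Put $b=pn\theta\le1$. For fixed $z$, \eqref{eq:ros} yields
\[
\bbE|(Gz)_j|^p\le C_0^p\Big[(2b)^{p/2}\Big(\frac{\tau_j}\theta\Big)^{p/2}+2p\,b^{p-1}\frac{\tau_j}\theta\Big]\nm z_{L^p(\alpha)}^p
\le\frac{\tau_j}\theta(4C_0\sqrt b)^p\sum_i\alpha_i|z_i|^p .
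\]
Here we used $\tau_j\le\theta$, $2p\le2^p$ and $p-1\ge p/2$. Now average over $z$.
\end{proof}

\section{Construction of the certificate}\label{sec:constr}
We prove Proposition \ref{prop:cert}. Fix the universal constants
\[
\rho=\frac1{9e},\qquad b=\Big(\frac\rho{4C_0}\Big)^2,\qquad C_1=4+\log\frac{16}b,\qquad C_*=\frac{8C_1}b,
\]
and put $\nu=\lceil C_1L\rceil\le2C_1L$, $p=2\nu$, $\theta=b/p$ and $H=4sR^2/\theta$.

\paragraph{A normalization}
By (a), the inverse $S=(I+P_\Delta E)^{-1}$ exists on $\bbC^\Delta$, and $\nm S_{\infty\to\infty}\le4/3$. Replace $Y$ by $YS$ and $E$ by $P_\Delta^\perp ES$. The identity in (a) is preserved. Moreover \eqref{eq:theta} now holds, (d) holds with $2R$ in place of $R$, and
\begin{equation}\label{eq:E}
P_\Delta E=0,\qquad\nm E_{\infty\to\infty}\le\tfrac13,\qquad\nm E_{\infty\to p}\le(\tfrac13)^{1-2/p}(2R)^{2/p}=\tfrac13(6R)^{1/\nu}\le\tfrac23 .
\end{equation}
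Averaging (d) over all sign vectors bounds the Hilbert--Schmidt norms of the maps $P_tY$. With the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:trace}
\sum_j\tau_j\le s\sum_{t\in\cT}\pi_t^{-1}\nm{K_t}_{\rm HS}^2\le s\sum_t\pi_t^{-1}\nm{P_tY}_{\rm HS}^2\le4sR^2=\theta H .
\end{equation}
We extend $Y$, $E$ and $K_t$ to $\ell^2(\bbN)$ by composing them with $P_\Delta$.

\paragraph{Definition of the certificate}
Place $X_t$ points at each $t\in\cT$, where the $X_t$ are independent Poisson variables with means $\pi_t$. Let $\tilde\Omega$ be the union of the blocks with $t\notin\cT$ or $X_t\ge1$. Since $1-e^{-\pi_t}\le\pi_t$, we may assume that $\tilde\Omega\subset\Omega$.

For each $n\le\nu$, colour the points independently and uniformly with $n$ colours, and let $X_t^{n,a}$ count the points of colour $a$ at $t$. For fixed $n$, these counts are independent Poisson variables with means $\pi_t/n$. Define
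\[
G_{n,a}=\sum_{t\in\cT}\Big(1-\frac{nX_t^{n,a}}{\pi_t}\Big)K_t,\qquad Z_{n,k}=G_{n,k}\cdots G_{n,1}v\quad(0\le k\le n).
\]
The following is a Poisson form of the U-statistic representation used in \cite{Yan}.

\begin{lemma}\label{lem:colour}
The conditional expectation $\bbE[Z_{n,k}\mid X]$ is the same for all $n\ge k$.
\end{lemma}
\begin{proof}
Expanding the product writes $Z_{n,k}$ as a linear combination of the monomials $\prod_{a\in A}nX_{t_a}^{n,a}$, $A\subset[k]$, with coefficients that do not depend on $n$. The product $\prod_{a\in A}X_{t_a}^{n,a}$ counts the families of points $(x_a)_{a\in A}$ such that $x_a$ lies at $t_a$ and has colour $a$. Such points are necessarily distinct, and a family of distinct points has the required colours with probability $n^{-|A|}$. So the conditional expectation of the monomial is the number of families of distinct points at the locations $t_a$.
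\end{proof}

We may therefore define $z_k=\bbE[Z_{n,k}\mid\tilde\Omega]$ using any $n\ge k$. In particular $z_0=v$. Put
\[
W_n=\Big(\sum_{t\notin\cT}P_t+\sum_{t\in\cT}\frac{nX_t^{n,n}}{\pi_t}P_t\Big)YZ_{n,n-1},\qquad w_n=\bbE[W_n\mid\tilde\Omega].
\]
Both vectors are supported in $\tilde\Omega$. Since $D^*K_t=V^*P_tY$, (a) gives $V^*W_n=D^*((P_\Delta+E)Z_{n,n-1}-Z_{n,n})$. Hence
\[
V^*w_n=D^*\big((P_\Delta+E)z_{n-1}-z_n\big).
\]
Summing over $n$, we obtain $V^*w=D^*(v+u)$, where
\begin{equation}\label{eq:wu}
w=\sum_{n=1}^\nu w_n,\qquad u=-P_\Delta z_\nu+\sum_{n=1}^\nu\big(Ez_{n-1}-P_\Delta^\perp z_n\big).
\end{equation}

\paragraph{Bounds on $z_n$}
Fix $n\le\nu$ and put $p_n=p/n\ge2$. Then $p_nn\theta=b$, so Proposition \ref{prop:moment} applies with exponent $p_n$ and $4C_0\sqrt b=\rho$. By induction on $k$, we have $\sup_j\bbE|(Z_{n,k})_j|^{p_n}\le\rho^{kp_n}$. Summing over $j$ in the last step and using \eqref{eq:trace} gives
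\begin{equation}\label{eq:mom}
\bbE\nm{Z_{n,k}}_{p_n}^{p_n}\le H\rho^{kp_n},\qquad0\le k\le n,
\end{equation}
where the case $k=0$ holds because $s\le H$. Since $\nm\cdot_p\le\nm\cdot_{p_n}$, the inequalities of Jensen and Markov yield
\begin{equation}\label{eq:ztail}
\bbP(\nm{z_n}_p>9^{-n})\le H(9\rho)^{np_n}=He^{-2\nu}.
\end{equation}

\paragraph{Bounds on $w_n$}
Write $Z=Z_{n,n-1}$, and let $\chi_t$ be the indicator of $X_t^{n,n}\ge1$. Let $\mathcal F$ be generated by the $\chi_t$ and the counts $X_t^{n,a}$ with $a<n$. Then $\tilde\Omega$ and $Z$ are $\mathcal F$-measurable. With $\lambda_t=\pi_t/n\le1$, we have $\bbE[X_t^{n,n}\mid\mathcal F]=\chi_t\lambda_t/(1-e^{-\lambda_t})\le2\chi_t$. Consequently
\[
\nm{\bbE[W_n\mid\mathcal F]}_2^2\le4R^2\nm Z_\infty^2(1+4n^2\Sigma),\qquad
\Sigma=\sum_{t\in\cT}\chi_ta_t,\qquad a_t=\frac{\nm{P_tYZ}_2^2}{4R^2\pi_t^2\nm Z_\infty^2},
\]
with $a_t=0$ if $Z=0$. By (d), $a_t\le1/L$ and $\sum_t\pi_ta_t\le1$. The $\chi_t$ are independent of each other and of $Z$, and $\bbE\chi_t\le\pi_t$. Therefore
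\[
\bbE[e^{L\Sigma}\mid Z]\le\exp\Big(\sum_t\pi_t(e^{La_t}-1)\Big)\le e^{2L}.
\]
So, given $Z$, the variable $\Sigma$ is stochastically dominated by $2+\xi/L$ with $\xi$ standard exponential. Its conditional $L^{p_n/2}$ norm is thus at most $2+\nu/L\le2+2C_1$. By Jensen's inequality and \eqref{eq:mom}, there is a universal $C_2$ such that $\bbE\nm{w_n}_2^{p_n}\le H(C_2nR\rho^n)^{p_n}$. Hence
\begin{equation}\label{eq:wtail}
\bbP(\nm{w_n}_2>C_2n9^{-n}R)\le He^{-2\nu}.
\end{equation}

\paragraph{Properties of the certificate}
The events in \eqref{eq:ztail} and \eqref{eq:wtail}, for $n\le\nu$, have total probability at most
\[
2\nu He^{-2\nu}=16b^{-1}\nu^2sR^2e^{-2\nu}\le16b^{-1}e^{2L-\nu}\le e^{-2L}.
\]
Outside them, $\nm w_2\le C_2R$ and $\sum_{n=1}^\nu\nm{z_n}_p\le1/8$. Then \eqref{eq:E} and \eqref{eq:wu} give
\[
\nm{P_\Delta u}_2\le\sqrt s\,9^{-\nu}\le\tfrac18,\qquad
\nm{P_\Delta^\perp u}_\infty\le\tfrac13\cdot\tfrac98+\tfrac18=\tfrac12,\qquad
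\nm u_p\le\tfrac19+\tfrac23\cdot\tfrac98+\tfrac18\le1 .
\]
This proves Proposition \ref{prop:cert}.\qed

\section{The subsampled operator and the error bounds}\label{sec:matrix}
To obtain \eqref{eq:err2} we need a lower bound for the sampled energy.

\begin{lemma}\label{lem:lower}
Let $p\ge1$, and let $\mathcal X$ be a complex Banach space in which
\begin{equation}\label{eq:convex}
\Big\|\frac{x+x'}2\Big\|^2+\frac1p\Big\|\frac{x-x'}2\Big\|^2\le\frac{\nm x^2+\nm{x'}^2}2\qquad\text{for all }x,x'.
\end{equation}
Let $F_1,\dots,F_M$ be linear functionals of norm at most one, and let $\Omega$ contain each $t\in[M]$ independently with probability $\pi_t$. For $L\ge1$, with probability at least $1-e^{-L}$, all $x\in\mathcal X$ satisfy
\[
\sum_t\pi_t|F_t(x)|^2\lesssim\sum_{t\in\Omega}|F_t(x)|^2+\big(p\log(2M)+L\big)\nm x^2 .
\]
\end{lemma}
\begin{proof}
Let $J=\lceil\log_2(2M)\rceil$ and $\varepsilon_j=2^{-j}$. Consider finite words $\gamma$ in the letters $(t,\zeta,j)\in[M]\times\{\pm1,\pm i\}\times[J]$. To each word we attach a closed convex set $\mathcal C_\gamma$ and its point $x_\gamma$ of least norm, which exists and is unique by \eqref{eq:convex}. The empty word has $\mathcal C_\gamma=\mathcal X$. If $\gamma'$ is $\gamma$ followed by $(t,\zeta,j)$, put
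\[
\mathcal C_{\gamma'}=\{x\in\mathcal C_\gamma:\operatorname{Re}\zeta F_t(x-x_\gamma)\ge\varepsilon_j/2\}.
\]
Words with an empty set are discarded. We have $\nm{x_{\gamma'}-x_\gamma}\ge\varepsilon_j/2$, and the midpoint of these two points lies in $\mathcal C_\gamma$. So \eqref{eq:convex} gives
\begin{equation}\label{eq:gain}
\nm{x_{\gamma'}}^2\ge\nm{x_\gamma}^2+\varepsilon_j^2/(8p).
\end{equation}

The sets $A(\gamma,j)=\{t:|F_t(x_\gamma)|>2\varepsilon_j\}$ are deterministic. For any fixed $A$, with $\pi(A)=\sum_{t\in A}\pi_t$, we have $\bbE\exp(\pi(A)/2-|A\cap\Omega|)\le1$. There are at most $(4MJ)^k$ words of length $k$. By Markov's inequality and a union bound, with probability at least $1-e^{-L}$,
\begin{equation}\label{eq:sets}
\tfrac12\pi(A(\gamma,j))\le|A(\gamma,j)\cap\Omega|+L+(|\gamma|+1)\log(8MJ)\qquad\text{for all }\gamma,j .
\end{equation}

Now let $\nm x=1$. Starting from the empty word, run through the stages $j=1,\dots,J$. During stage $j$, as long as some $t$ has $|F_t(x-x_\gamma)|>\varepsilon_j$, append $(t,\zeta,j)$, with $\zeta$ chosen so that $x$ remains in the attached set. Then $\nm{x_\gamma}\le1$ throughout. By \eqref{eq:gain}, the numbers $k_j$ of letters added in the stages satisfy $\sum_jk_j\varepsilon_j^2\le8p$. If $\gamma_j$ is the word at the end of stage $j$, it follows that
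\[
\sum_j\varepsilon_j^2|\gamma_j|\le\tfrac43\cdot8p,\qquad
\{t:|F_t(x)|>3\varepsilon_j\}\subset A(\gamma_j,j)\subset\{t:|F_t(x)|>\varepsilon_j\}.
\]
For $0\le a\le1$ we have $a^2\le9\varepsilon_J^2+36\sum_j\varepsilon_j^2\one_{a>3\varepsilon_j}$ and $\sum_j\varepsilon_j^2\one_{a>\varepsilon_j}\le\frac43a^2$. Together with \eqref{eq:sets}, these give
\[
\sum_t\pi_t|F_t(x)|^2\le3+36\sum_j\varepsilon_j^2\pi(A(\gamma_j,j))\lesssim\sum_{t\in\Omega}|F_t(x)|^2+L+p\log(8MJ).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $Df\in\ell^1$. Choose an admissible $\Delta$ attaining $\sigma=\sigma_{\mathbf s}(Df)$, and take $C=48C_*$. Use the blocks $I_t=\{t\}$, $t\in[M]$. For $t\in\Gamma_k$, let $\pi_t=q_k/16$ if $k\in\cK$, and $\pi_t=1$ otherwise. Let $\Omega'$ and $\Omega''$ be independent samples with these probabilities.

\emph{Step 1: Assumption \ref{ass}.} Take
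\[
Y=P_{[M]}UP_\Delta,\qquad E=-U^*P_{[M]}^\perp UP_\Delta,\qquad R=4\sqrt{s/q},\qquad L=3\cL .
\]
Since $q\ge1/M$, we have $L\ge\log(esR)$ for either choice of $\cL$. Part (a) follows from $V^*V=D^*D=I$ and (i). Since $(K_tz)_j=\overline{U_{tj}}(Uz)_t$, parts (b) and (c) follow from (ii) and (iii). For (d), note that $\pi_tR^2\ge s\ge\nm{Uz}_2^2$, and that $|(Uz)_t|^2=\ip{K_tz}z\le s\pi_t/L$ for $t\in\cT$.

\emph{Step 2: the first bound.} For $t\in\Gamma_k$ with $k\in\cK$, put $\bar\mu_t=\sqrt{q_k/(\cL s_0)}\ge\mu_k$ and $b_t=U^*e_t/\bar\mu_t$. Then $\nm{b_t}_\infty\le1$. Apply Proposition \ref{prop:cert} on $\Omega'$ to $v_0,\dots,v_s$ and to all the vectors $P_\Delta b_t$. The total failure probability is at most $(s+1+M)e^{-6\cL}\le\epsilon/4$. Fix an $\Omega'$ for which all these certificates exist.

Let $\hat f$ be a minimizer for any sampling set containing $\Omega'\cup\Omega''$, and let $h=\hat f-f$. As $f$ is feasible, Proposition \ref{prop:det} gives
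\begin{equation}\label{eq:step2}
\nm h=\nm{Dh}_2\le\nm{P_\Delta Dh}_2+\nm{P_\Delta^\perp Dh}_1\lesssim\sigma+R\delta .
\end{equation}
This is \eqref{eq:err1}. It uses only $v_0,\dots,v_s$, for which the union bound also works with $\cL=\log(s/(q\epsilon))$.

\emph{Step 3: the second bound.} Let $p'=p/(p-1)$. Give $\mathcal X=\{g\in\cH:Dg\in\ell^{p'}\}$ the complete norm
\[
\nm g_{\mathcal X}^2=R^2\nm{P_{\Omega'}Vg}_2^2+\nm{P_\Delta Dg}_2^2+\nm{P_\Delta^\perp Dg}_{p'}^2 .
\]
For $1<p'\le2$, the space $\ell^{p'}$ satisfies \eqref{eq:convex} with $p'-1\ge1/p$ in place of $1/p$ \cite{BCL}. Hence $\mathcal X$ satisfies \eqref{eq:convex}.

Since $\nm{b_t}_p^p\le\nm{b_t}_2^2\le\cL sM\le e^{2\cL}$, we have $\nm{b_t}_p\le e$. Apply \eqref{eq:pair} to the certificate $(w,u)$ of $P_\Delta b_t$, and use $\nm u_p\le1$. For all $g\in\mathcal X$,
\[
\frac{|(Vg)_t|}{\bar\mu_t}=|\ip{Dg}{b_t}|\le\nm w_2\nm{P_{\Omega'}Vg}_2+\tfrac18\nm{P_\Delta Dg}_2+(1+e)\nm{P_\Delta^\perp Dg}_{p'}\le C_3\nm g_{\mathcal X}
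\]
with $C_3$ universal. The space $\mathcal X$ does not depend on $\Omega''$. Apply Lemma \ref{lem:lower} to $\Omega''$, with $F_t(g)=(Vg)_t/(C_3\bar\mu_t)$ for $t\in\cT$ and $F_t=0$ otherwise. Divide the result by $\cL s_0$ and recall that $p\lesssim\cL$. Except with probability $e^{-L}\le\epsilon/4$, we obtain
\[
\sum_{t\in\cT}|(Vg)_t|^2\lesssim\frac1q\nm{P_{\Omega''}Vg}_2^2+\frac{\log(2M)}{s_0}\nm g_{\mathcal X}^2\qquad\text{for all }g\in\mathcal X .
\]
Take $g=h$. By \eqref{eq:step2}, $\nm h_{\mathcal X}\lesssim\sigma+R\delta$. Also $\nm{P_{\Omega''}Vh}_2\le2\delta$, and $\Omega''$ contains $[M]\setminus\cT$. Since $s_0\le s$, this proves \eqref{eq:err2}.

\emph{Step 4: the sampling scheme.} Let $\mathcal G$ consist of the sets for all of whose supersets in $[M]$ the conclusions hold. We have shown that $\bbP(\Omega'\cup\Omega''\notin\mathcal G)\le\epsilon/2$. Lemma \ref{lem:transfer}, with $\Omega^0=\Omega'\cup\Omega''$, completes the proof.
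\end{proof}

\section{Concluding remarks}
For a fixed signal, multilevel sampling with any Parseval frame needs only the structural conditions known for orthonormal bases, with one logarithm. The lower bounds of Proposition \ref{prop:sharp} concern the class of all such systems, and a particular pair $(V,D)$ may need fewer samples. We have not shown that the coefficient of $\delta$ is optimal. In infinite dimensions, the part of the error outside the sampled band is controlled only by \eqref{eq:err1}.

\appendix
\section{The earlier balancing property}\label{app}
\begin{proposition}
In the setting of Theorem \ref{thm:poon}, assume \eqref{eq:oldbal}, $s\le\kappa_{\max}$, and $m_k\ge\log r$ for $k\in\cK$. Put $B'=B+\sqrt{r/\log_2(4M)}$ and $\cL_0=\log(s/(q\epsilon))$. Then \eqref{eq:err1} holds with probability at least $1-\epsilon$ provided that, for a sufficiently large universal $C$,
\[
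q_k\ge CB'\cL_0\sum_l\mu_k\mu_{kl}\kappa_l\quad(k\in\cK),\qquad
CB'^2\cL_0\sum_{k\in\cK}q_k^{-1}\mu_{kl}^2\hat\kappa_k\le1\quad(1\le l\le r).
\]
\end{proposition}
Since $B'\le2\sqrt rB$ and $\cL_0\lesssim\cL_P$, the two displayed conditions follow from those of Theorem \ref{thm:poon}. So do the side conditions, whenever $\kappa_l\ge s_l$ and $\hat m_k\ge1$.

\begin{proof}
Choose $\Delta$ and $\pi_t$ as in the proof of Theorem \ref{thm:main}, and let $F=Q_\cW V^*P_{[M]}^\perp VQ_\cW$. For $z\in\bbC^\Delta$ with $\nm z_\infty\le1$, put
\[
g=(I-F)^{-1}D^*z\in\cW,\qquad Yz=P_{[M]}Vg,\qquad Ez=DQ_\cW^\perp V^*P_{[M]}Vg .
\]
Take $R=6\sqrt{s/q}$ and $L=3\cL_0$. We have $V^*Yz=D^*(z+Ez)$. By \eqref{eq:oldbal}, $\nm{Ez}_2\le\nm g\le\frac87\sqrt s$ and $\nm{Ez}_\infty\le1/7$, which gives (a).

Next, $g=D^*z+Fg$. Here $\nm{Fg}^2\le\kappa_{\min}/\log_2(4M)$ by \eqref{eq:oldbal}, and $\nm{DD^*z}_\infty=\nm{DQ_\cW D^*z}_\infty\le B$. So \eqref{eq:kappa} gives $\nm{P_{\Lambda_l}Dg}_2\le B'\sqrt{\kappa_l}$. For $t\in\Gamma_k$, using \eqref{eq:kappa} again,
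\[
|(Vg)_t|\le B'\sum_l\mu_{kl}\kappa_l,\qquad\nm{P_{\Gamma_k}Vg}_2^2\le B'^2\hat\kappa_k,\qquad|(Vg)_t|^2\le\nm g^2\sum_l\mu_{kl}^2\kappa_l .
\]
Since $(K_tz)_j=\overline{U_{tj}}(Vg)_t$ and $\nm g^2\le2s\le\pi_tR^2$, these yield (b), (c) and (d). Conclude by Propositions \ref{prop:det} and \ref{prop:cert} and Lemma \ref{lem:transfer}.
\end{proof}

\end{document}
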